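# Reaching asymptotic critical values by minimizing over Puiseux series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias, Tanabé and Tibăr state that the nontrivial bifurcation values at infinity of a polynomial map $\mathbb R^n\to\mathbb R^p$ of degree $d$ are reached by rational arcs whose pole order is at most an explicit number $s$. We construct such arcs by solving one minimization problem over real Puiseux series and counting the conjugates of the minimizer. A half-page version of the argument reaches every asymptotic critical value. A constrained version gives their theorem with the same $s$ or a smaller bound, except when $n=p+1$, $2\le p\le18$ and $d\ge4$. In that range we obtain it only with $3s$. We also point out a gap in the original derivation of $s$.

## 1. Statements

Let $f:\mathbb R^n\to\mathbb R^p$ be a polynomial map with $n>p\ge1$ and $\deg f_i\le d$. Write $\nabla f$ for the $n\times p$ matrix with columns $\nabla f_i$.

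- $K_\infty(f)$ is the set of $c\in\mathbb R^p$ for which there are points $x_k\to\infty$ and unit vectors $y_k$ with $f(x_k)\to c$ and $|x_k|\,|\nabla f(x_k)y_k|\to0$.
- $NS_\infty(f)$ is the set of $c$ such that, for every $a\in\mathbb R^n$, there are regular points $x_k\to\infty$ of $f$ with $f(x_k)\to c$ and $x_k-a\in\operatorname{im}\nabla f(x_k)$.
- For an integer $\sigma\ge1$, $A_\sigma(f)$ is the set of finite limits $\lim_{t\to\infty}f(x(t))$ along real arcs
$$x(t)=\sum_{-d\sigma\le i\le\sigma}a_it^i,\qquad y(t)=\sum_{-d\sigma\le j\le0}b_jt^j$$
that satisfy $|x(t)|\to\infty$, $|b_0|=1$ and $|x(t)|\,|\nabla f(x(t))y(t)|\to0$.

The sets $A_\sigma(f)$ increase with $\sigma$. They lie in $K_\infty(f)$: take $x_k=x(k)$ and $y_k=y(k)/|y(k)|$. Put
$$q=n-p,\qquad \delta=d-1,\qquad D=p\delta+1.$$
The main theorem of Dias, Tanabé and Tibăr [DTT, Theorem 3.5] is
$$NS_\infty(f)\subset A_s(f)\subset K_\infty(f),\qquad s=D^{q}(pq\delta+2)^{p-1}.\tag{1}$$
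They write $\alpha_0(\mathrm{Arc}_\infty(f))$ for $A_s(f)$. If $f$ is affine, then $NS_\infty(f)$ is empty, so we assume $d\ge2$.

### Earlier work

For $p=1$, Jelonek and Kurdyka [JK] introduced such arc spaces and reached all of $K_\infty(f)$ with pole order at most $(d+1)^n(d^n+2)^{n-1}$. Dias and Tibăr [DT] reached $NS_\infty(f)$ with pole order at most $d^{n-1}$. Basu and Roy [BR] later proved a general curve selection lemma with singly exponential bounds, which does not give the constant in (1).

For $p>1$, the only argument for (1) that I know is the one in [DTT]. It passes to the projective closure of the graph and adapts the Morse-theoretic curve selection of [JK]. It then quotes parametrization lemmas from [JK] and a regularity theorem from [DT], and selects a second curve to obtain $y(t)$. Its degree count has a gap, described in Section 6.

### Results

**Theorem A.** $A_\sigma(f)=K_\infty(f)$ for every
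$$\sigma\ge\sigma_A:=2^{p-1}\binom{n+p-2}{p-1}(2d-1)^{n-1}.$$

Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$ evaluated at $(\delta,\dots,\delta,1)$, with $\delta$ repeated $p$ times. Thus $h_1=D$ and $h_q\le\binom np\delta^q$.

**Theorem B.** $NS_\infty(f)\subset A_\sigma(f)$ for every
$$\sigma\ge\sigma_B:=h_q\,\big((pq+1)\delta\big)^{p-1}.$$

**Corollary.**

1. Statement (1) holds if $n\ge p+2$, or $p=1$, or $d\le3$.
2. If $(p-16)(d-1)\ge7$, then (1) holds and its second inclusion is an equality.
3. In all cases, (1) holds with $3s$ in place of $s$.

**Where this falls short.** I do not prove (1) with the exact constant $s$ when $n=p+1$, $2\le p\le18$ and $d\ge4$ hold together.

The new contributions are the two bounds and their direct proofs, which use no result of [DTT], [DT], [JK] or [BR]. For fixed $p\ge2$, the ratio $\sigma_B/s$ tends to zero exponentially in $n$. Part 2 of the corollary answers, in its range, the question of equality raised at the end of [DTT].

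Several ingredients are borrowed. Taking critical points over Puiseux series is standard in real algebraic algorithms [BPR]. Minimizing a maximum of polynomials and then applying Bézout follows Kollár [Ko]. The truncation in Lemma 2 comes from [JK]. The generic centre and the differentiation in Steps 1 and 5 of Section 4 appear in [DT].

## 2. Puiseux series

Let $\mathcal R_e=\mathbb R((t^{-1/e}))$ and $\mathcal R=\bigcup_e\mathcal R_e$, ordered by the sign of the leading coefficient. By Puiseux's theorem, $\mathcal R$ is real closed and $\mathcal C=\mathcal R(\sqrt{-1})$ is algebraically closed.

For a series, or a vector or matrix of series, $\deg_t$ denotes the largest exponent that occurs, with $\deg_t0=-\infty$. We call $u$ *small* if $\deg_tu<0$.

The extreme value theorem, the implicit function theorem and Sard's theorem hold for semialgebraic data over $\mathcal R$ [BCR, Chapters 2 and 9]. Sard's theorem also holds for algebraic maps over $\mathcal C$. *Generic* means outside a proper algebraic subset. Since $t^{-N}\mathbb R$ is infinite, generic parameters can be chosen in $\mathcal R_1$ with $\deg_t\le-N$, for any $N$.

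We use the ordinary curve selection lemma, with no degree bound, in the following form.

> **(CS)** Let $S\subset\mathbb R\times\mathbb R^N$ be semialgebraic and let $F$ be a polynomial map. Suppose that $(t_k,u_k)\in S$, $t_k\to+\infty$ and $F(t_k,u_k)\to0$. Then there is $u\in\mathcal R^N$ such that $(t,u)$ satisfies the conditions defining $S$ and $F(t,u)$ is small.

To obtain this form, select a semialgebraic curve, parametrize it by its first coordinate and expand it at infinity.

**Lemma 1.** Suppose that a polynomial system over $\mathcal R_1$ has at most $\sigma$ isolated solutions in $\mathcal C^N$, and that $u\in\mathcal R^N$ is one of them. Then $u\in\mathcal R_e^N$ for some $e\le\sigma$.

*Proof.* Take the least $e$ with $u\in\mathcal R_e^N$. The substitutions $t^{1/e}\mapsto\zeta t^{1/e}$, where $\zeta^e=1$, extend to automorphisms of $\mathcal C$ over $\mathcal R_1$. They therefore permute the isolated solutions. The $e$ images of $u$ are distinct, because a root $\zeta$ of order $j>1$ fixing $u$ would put $u$ in $\mathcal R_{e/j}^N$. ∎

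**Lemma 2.** Let $c\in\mathbb R^p$ and $e\le\sigma$. Suppose that $x\in\mathcal R_e^n$ and $y\in\mathcal R_e^p$ satisfy
$$\deg_tx=1,\qquad \deg_ty=0,\qquad f(x)-c\ \text{ and }\ t\,\nabla f(x)y\ \text{ are small}.\tag{2}$$
Then $c\in A_\sigma(f)$.

*Proof.* Replace $t$ by $t^e$, and scale $y$ so that its constant term has norm $1$. All exponents are now integers at most $\sigma$. Delete the terms with exponent below $-d\sigma$.

A product of at most $d+1$ coordinates of $(x,y)$ changes by a sum of products, each consisting of one deleted tail and at most $d$ other factors. The change has $\deg_t<-d\sigma+d\sigma=0$. Hence $f(x)-c$ and all the products $x_i(\nabla f(x)y)_j$ remain small. The truncated arc shows that $c\in A_\sigma(f)$. ∎

**Coordinates.** All the definitions are compatible with orthogonal changes of coordinates in the source and the target. Given $x_k\to\infty$, we may therefore pass to a subsequence and assume that $x_k/|x_k|\to(1,0,\dots,0)$. We then write
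$$x=(t,tz),\qquad z=(z_2,\dots,z_n),$$
so that $t_k\to+\infty$ and $z_k\to0$.

## 3. Proof of Theorem A

Let $c\in K_\infty(f)$, with sequences $x_k$ and $y_k$. We may also assume that $y_k\to(1,0,\dots,0)$. After rescaling, $y_k=(1,w_k)$ with $w_k\to0$. Put
$$y=(1,w),\qquad u=(z,w),\qquad F(u)=\big(f(x)-c,\ t\,\nabla f(x)y\big).$$
This is a polynomial map in $u$ with coefficients in $\mathbb R[t]$. By (CS), there is a small $u_0\in\mathcal R^{n+p-2}$ with $F(u_0)$ small.

Choose a generic small $v\in\mathcal R_1^{n+p-2}$ and consider
$$P(u)=|F(u)|^2+|u-v|^2.$$
Its sublevel sets are closed and bounded, so it attains its minimum over $\mathcal R^{n+p-2}$ at some $u^*$. Since $P(u^*)\le P(u_0)$, both $u^*$ and $F(u^*)$ are small. Thus the corresponding pair $(x,y)$ satisfies (2).

The minimizer solves the square system
$$u+\tfrac12\nabla_u|F(u)|^2=v.$$
This system has finitely many solutions over $\mathcal C$, because a polynomial self-map of affine space has finite generic fibres. Each equation has degree at most $2d-1$ in the $n-1$ variables $z$, and at most $2$ in the $p-1$ variables $w$. By the bihomogeneous Bézout inequality [MS], there are at most
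$$\binom{n+p-2}{p-1}(2d-1)^{n-1}2^{p-1}=\sigma_A$$
solutions. Lemmas 1 and 2 give $c\in A_\sigma(f)$. ∎

## 4. Proof of Theorem B

To lower the count, we replace the unknown $y$ by a rank condition and the sum of squares by a maximum. We need the classical determinantal form of Bézout's theorem.

> **(G)** Consider an $n\times(p+1)$ polynomial matrix with $p$ columns of degree at most $\delta$ and one of degree at most $1$. If the locus where its rank is at most $p$ has codimension $q$, then that locus has degree at most $h_q$.

For generic entries this is Giambelli's formula; see [Fu, §14.4] or [NR, proof of Theorem 2.2]. The inequality follows by cutting with a general $q$-plane, since the resulting isolated points persist when the entries are perturbed.

Let $c\in NS_\infty(f)$.

**Step 1. The constraint set.** Choose a regular value $a\in\mathbb R^n$ of
$$\Phi(x,\lambda)=x-\nabla f(x)\lambda,\qquad(x,\lambda)\in\mathbb R^n\times\mathbb R^p.$$
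The manifold $\Phi^{-1}(a)$ contains points $(x_k,\lambda_k)$ with $x_k\to\infty$ and $f(x_k)\to c$. Take coordinates $x=(t,tz)$ as in Section 2, and now put
$$F(z)=(z,\ f(x)-c).$$

The function $x_1$ has finitely many critical values on $\Phi^{-1}(a)$. So at points of this manifold with $t$ large, $\Phi$ is a submersion in the variables $(z,\lambda)$ alone. By (CS), there is such a point over $\mathcal R$ at which $F$ is small.

For a matrix $E$ with entries in $\mathcal R_1$, set
$$B(z)=\big[\,\nabla f(x)\ \big|\ x-a\,\big]+E,\qquad M=\{z\in\mathcal C^{n-1}:\operatorname{rank}B(z)\le p\}.$$
When $E=0$, the equation $B(z)\binom{-\lambda}{1}=0$ is $\Phi=a$. By the implicit function theorem, $M$ has an $\mathcal R$-point with $F$ small whenever $\deg_tE$ is sufficiently negative. We require this, and also $\deg_tE\le-2$.

**Step 2. General position.** List the components of $F$ and of $-F$. Add to each an affine function of $z$ with small coefficients in $\mathcal R_1$, and call the results $g_1,\dots,g_N$. For a nonempty set $I$ of indices, let $Y_I\subset\mathcal C^{n-1}$ be the set where the $g_i$ with $i\in I$ agree. Let $g_I$ be any one of these $g_i$.

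Choose the affine functions and $E$ generically. Then for every $I$:

- **(a)** $Y_I$ is cut out transversally by $|I|-1$ differences $g_i-g_I$, and $B|_{Y_I}$ is transverse to each manifold of matrices of fixed rank.
- **(b)** $g_I$ has finitely many critical points on $Y_I$, and none of them lies in $M$.
- **(c)** $g_I$ has finitely many critical points on $Y_I\cap\{\operatorname{rank}B=p\}$.

Indeed, (a) is Sard's theorem applied to the constant terms and to $E$. Adding one generic linear form to all the $g_i$ changes neither $Y_I$ nor $B$, and makes $g_I$ a Morse function on the manifolds in (b) and (c). The critical points in (b) do not depend on $E$, and a generic $E$ gives $B$ full rank at each of them. All these conditions are constructible, so generically they hold together.

**Step 3. Minimize.** Put $G=\max_ig_i$. Since $z$ is part of $F$, we have
$$G\ge(1-\varepsilon)\|F\|_\infty-\varepsilon$$
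for some small $\varepsilon>0$. Hence $G$ attains its minimum on $M\cap\mathcal R^{n-1}$ at some $z^*$, and $F(z^*)$ is small by Step 1. Let $I=\{i:g_i(z^*)=G(z^*)\}$. Then $z^*$ is a local minimum of $g_I$ on the $\mathcal R$-points of $M\cap Y_I$.

We claim that $\rho=\operatorname{rank}B(z^*)$ equals $p$. Take the Schur complement of an invertible $\rho\times\rho$ block of $B$. By (a), its entries are part of a local coordinate system on $Y_I$ centred at $z^*$. Along each coordinate axis, at most one of these entries is nonzero, so $\operatorname{rank}B\le\rho+1$. If $\rho<p$, all the axes lie in $M$. Then $z^*$ is critical for $g_I$ on $Y_I$, contradicting (b).

**Step 4. Count.** Put $k=|I|-1$, $r=p-1$ and $L=pq+1$. Near $z^*$, the set $M\cap Y_I$ is a manifold of dimension $r-k$. It is cut out transversally by:

- $k$ differences $g_i-g_I$, of degree at most $d$;
- $q$ minors of $B$ that border a nonzero $p\times p$ minor, of degree at most $D$.

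The critical points of $g_I$ on this manifold are locally defined by $r-k$ bordered minors of the Jacobian matrix of these $k+q$ polynomials and $g_I$. Each such minor has degree at most
$$q(D-1)+(k+1)\delta=(L+k)\delta.$$

By (c), $z^*$ is thus an isolated point of the intersection of $M$ with $r$ hypersurfaces, all defined over $\mathcal R_1$. By (a) for a single index, $M$ has codimension $q$. So (G) and Bézout's inequality bound the number of isolated points by
$$h_q\,d^k\big((L+k)\delta\big)^{r-k}.$$

We compare this number with $\sigma_B=h_q(L\delta)^r$, using
$$(1+\theta)^r\le\frac1{1-r\theta}\qquad(\theta\ge0,\ r\theta<1).\tag{3}$$
Since $d\le2\delta$ and $L\ge r+2$, the ratio is at most
$$\Big(\frac2L\Big)^k\Big(1+\frac kL\Big)^{r}\le\Big[\frac2L\Big(1+\frac1L\Big)^r\Big]^k\le\Big(\frac2{L-r}\Big)^k\le1.$$
By Lemma 1, $x=(t,tz^*)$ lies in $\mathcal R_e^n$ for some $e\le\sigma_B$. Since $F(z^*)$ is small, $\deg_tx=1$ and $f(x)-c$ is small.

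**Step 5. Differentiate.** The matrix $B(z^*)$ has entries in $\mathcal R_e$. It therefore has a kernel vector $(y,-\kappa)\in\mathcal R_e^{p+1}$, which we scale to have $\deg_t=0$. Thus
$$\nabla f(x)y=\kappa(x-a)+\eta,\qquad\deg_t\eta\le-2.\tag{4}$$
Take the scalar product with $x'=dx/dt$, which has $\deg_tx'=0$:
$$y\cdot\big(f(x)-c\big)'=\tfrac12\kappa\,\big(|x-a|^2\big)'+\eta\cdot x'.$$
The left side and the last term have $\deg_t<-1$, whereas $(|x-a|^2)'$ has $\deg_t=1$. Hence $\deg_t\kappa<-2$.

It follows that $\deg_ty=0$, and (4) shows that $t\,\nabla f(x)y$ is small. So (2) holds, and Lemma 2 gives $c\in A_\sigma(f)$. ∎

## 5. Proof of the corollary

We have $h_q\le h_1^q=D^q$, and
$$\frac{\sigma_B}{s}=\frac{h_q}{D^q}\Big(\frac{pq\delta+\delta}{pq\delta+2}\Big)^{p-1}.\tag{5}$$

*Part 1.* The ratio (5) is at most $1$ if $p=1$ or $\delta\le2$. Now suppose that $q\ge2$. Then $h_q\le h_2D^{q-2}$, and
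$$h_2=\tfrac12\big(D^2+p\delta^2+1\big)\le\frac{p+1}{2p}D^2.$$
By (3), the second factor in (5) is at most
$$\Big(1+\frac1{2p}\Big)^{p-1}\le\frac{2p}{p+1}.$$
So $\sigma_B\le s$, and Theorem B gives (1).

*Part 2.* We have $2^{p-1}\binom{n+p-2}{p-1}\le8^{n-1}$. The hypothesis says that $16\delta+8\le D$. Hence
$$\sigma_A\le(16\delta+8)^{n-1}\le D^{n-1}\le s.$$
Theorem A gives $A_s(f)=K_\infty(f)$, and this set contains $NS_\infty(f)$ by Theorem B.

*Part 3.* The ratio (5) is always at most $(1+1/p)^{p-1}<3$. ∎

Parts 1 and 2 leave only the range $n=p+1$, $2\le p\le18$, $d\ge4$.

## 6. The degree count in the original argument

The remaining range cannot be covered by reusing the count in [DTT, proof of Theorem 3.1]. That proof starts from a point $(\underline x,c)\in\mathbb P^n\times\mathbb R^p$ at infinity. It then constructs a polar curve from spheres centred at $\underline x$ in a chart of $\mathbb P^n$, and counts the distance function as a quadratic polynomial. The resulting equations do not involve $c$, so nothing forces $f$ to tend to $c$ along the curve.

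For example, take the submersion $f=(x_3,\ x_1+x_1^2x_2)$ on $\mathbb R^3$. The condition $x-a\in\operatorname{im}\nabla f(x)$ reads
$$(1+2x_1x_2)(x_2-a_2)=x_1^2(x_1-a_1).$$
For every $a$, it has solutions with $x_2\to\infty$, $x_1x_2\to-\tfrac12$ and $x_3$ equal to any given constant. Thus the whole line $\mathbb R\times\{0\}$ lies in $NS_\infty(f)$, and all its values arise at the same point $\underline x$. A single algebraic curve reaches only finitely many of them.

Adding $|f-c|^2$ to the distance function restores the dependence on $c$, but raises the degree count. Our proof also pays for controlling $f$: the term $2$ in $s$ becomes $\delta$ in (5). For $q\ge2$, the determinantal degree $h_q$ saves enough over $D^q$ to cover this cost. For $q=1$ it saves nothing, which is the reason for the exceptional range. I know of no counterexample to (1) there.
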